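\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}

\title[Universal separable metric spaces]{Universal separable metric
spaces in all cardinalities below the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

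\begin{document}

\begin{abstract}
We study universality for almost isometric embeddings. It is consistent,
with the continuum equal to any prescribed regular cardinal above
$\aleph_1$, that the following hold simultaneously for all uncountable
$\lambda<2^{\aleph_0}$, regular or singular:
\begin{enumerate}
\item There is a universal separable metric space of cardinality $\lambda$.
\item In every separable Banach space, the subsets of cardinality at most
$\lambda$ have a universal member.
\item No family of fewer than continuum metric spaces of cardinality
$\lambda$ embeds all metric spaces of cardinality $\lambda$.
\end{enumerate}
The proof also shows that a universal set for entire functions is
consistent with every successor value of the continuum.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about universal metric spaces of cardinality below the
continuum. For isometric embeddings there are none, because such a space
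omits some distance. Kojman and Shelah \cite{KS} therefore considered a
weaker relation: $X$ is \emph{almost isometrically embedded} in $Y$ if for
every $K>1$ there is a $K$-bi-Lipschitz map from $X$ into $Y$.

They showed that a countable dense subset of Uryson's space $\U$ is
universal for countable spaces in this sense. Given a regular uncountable
$\lambda$, they built a model in which $2^{\aleph_0}>\lambda^+$ and a family
of $\lambda^+$ separable spaces of cardinality $\lambda$ embeds all such
spaces. For regular $\lambda\ge\aleph_2$ they proved that separability
cannot be dropped. They left open whether one separable space can suffice.

Geschke and Kojman \cite{GK} settled this for $\lambda=\aleph_1$. In their
model CH fails, there is a universal separable metric space of cardinality
$\aleph_1$, and the same holds for the subsets of each separable Banach
space. They deduce this from a uniqueness theorem for nowhere meager sets,
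obtained by oracle forcing. That method is tied to objects of size
$\aleph_1$ and to $2^{\aleph_0}=\aleph_2$. We know of no earlier model with a
universal separable space in a cardinal $\aleph_2\le\lambda<2^{\aleph_0}$,
or in $\aleph_1$ when $2^{\aleph_0}>\aleph_2$.

We obtain a single universal space in all cardinals at once, with
arbitrarily large continuum.

\begin{theorem}\label{main}
Assume GCH and let $\theta\ge\aleph_2$ be regular. In some cofinality
preserving forcing extension $2^{\aleph_0}=\theta$, and the following hold
for every cardinal $\lambda$ with $\aleph_1\le\lambda<\theta$.
\begin{enumerate}
\item There is a separable metric space of cardinality $\lambda$ in which
every separable metric space of cardinality $\le\lambda$ is almost
isometrically embedded.
\item Every separable Banach space $E$ has a subset $Y$ with
$|Y|\le\lambda$ such that, for all $X\su E$ with $|X|\le\lambda$ and all
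$K>1$, some $K$-bi-Lipschitz autohomeomorphism of $E$ maps $X$ into $Y$.
\item Given fewer than $2^{\aleph_0}$ metric spaces of cardinality
$\lambda$, there is an ultrametric space of cardinality $\le\lambda$ with no
bi-Lipschitz embedding into any of them.
\end{enumerate}
\end{theorem}

This extends the universality results of \cite{GK}. We do not prove an
analog of their uniqueness theorem.

In Section \ref{prelim} we formulate a principle $(*)_\lambda$ about the
Baire space. Section \ref{universal} derives (1) and (2) from it without
forcing, and also extends a theorem of Schilhan and Weinert \cite{SW} on
entire functions. The principle is forced in two steps: Section \ref{frame}
adds a combinatorial structure on the ordinals, and Section \ref{iteration}
runs a ccc iteration along it. Part (3) is proved in Section \ref{nonsep}.

Several ideas come from earlier work. Embedding all structures into almost
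disjoint parts of one generic structure is the plan of Shelah's construction
of universal graphs \cite{Shgraph} and of Mekler's generalization
\cite{mekler}. Lemma \ref{onestep} is an abstract form of the category
argument used with oracle forcing \cite{Sh100,BM,GK}. The layered forcing of
Section \ref{frame} is modeled on Baumgartner's thinning-out forcing
\cite{baum}, and a version in which layer $\kappa$ ignores the ordinals below
$\kappa$ appears in \cite{SW}. The word ``strong'' is borrowed from
Hrushovski's amalgamation constructions \cite{Hr}. Section \ref{nonsep}
combines the club guessing argument of \cite{KS} with covering, as was done
for linear orders in \cite{KS409}. The new ingredient is Definition
\ref{strong}. It replaces almost disjointness by a stronger property, under
which the category argument can be iterated without an oracle.

\section{Definitions and preliminaries}\label{prelim}

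As in \cite{KS}, a map $f$ is \emph{$K$-bi-Lipschitz} if
$d(x,y)/K<d(f(x),f(y))<Kd(x,y)$ for all $x\ne y$. Write
$\NN=\omega^\omega$, and $[s]=\{z\in\NN:s\su z\}$ for
$s\in\omega^{<\omega}$. For $C\su\NN\times\NN$ put
$C(z)=\{y:(z,y)\in C\}$.

\begin{definition}
A family $\langle C_i:i\in S\rangle$ of closed subsets of $\NN\times\NN$ is
\emph{flexible} if for all $i\in S$, all nonempty finite $u\su S$ and all
$s\in\omega^{<\omega}$:
\begin{enumerate}
\item[(F1)] $C_i(z)\ne\emptyset$ for every $z\in\NN$;
\item[(F2)] $\{z:C_i(z)\cap[s]\ne\emptyset\}$ is open;
\item[(F3)] $\bigcup_{z\in[s]}\prod_{k\in u}C_k(z)$ is open in $\NN^u$.
\end{enumerate}
\end{definition}

One should think of $z$ as a code for a function, and of $C_i(z)$ as the set
of codes for its value at the $i$-th point. A flexible family stays flexible
when copies of $\NN\times\NN$ are added to it.

\begin{definition}
$(*)_\lambda$ is the following statement. There is $H\su\NN$ with
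$|H|\le\lambda$ such that for every flexible family
$\langle C_i:i<\lambda\rangle$, some $z\in\NN$ satisfies
$C_i(z)\cap H\ne\emptyset$ for all $i<\lambda$.
\end{definition}

In forcing arguments a closed subset of $\NN\times\NN$ is given by a set of
basic rectangles $[s]\times[t]$ whose union is its complement, and is
reinterpreted in each model. Each instance of (F1)--(F3) is a $\Pi^1_2$
statement about finitely many such sets. By Shoenfield's theorem,
flexibility is absolute between a model and its forcing extensions.

We write $P\lessdot P'$ when $P$ is a complete suborder of $P'$. We use the
following standard fact. Suppose $P\lessdot P'$, and $P'$ forces that
$\dot Q\in V^P$ is a suborder of $\dot Q'$ with the same compatibility
relation, all of whose predense subsets in $V^P$ are predense in $\dot Q'$.
Then $P*\dot Q\lessdot P'*\dot Q'$. For general facts on forcing see
\cite{jech}.

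\section{Universal spaces from $(*)_\lambda$}\label{universal}

In this section we assume $(*)_\lambda$, where
$\aleph_1\le\lambda<2^{\aleph_0}$.

\begin{lemma}\label{polish}
Every nonempty Polish space $Z$ has a subset $Y$, $|Y|\le\lambda$, with the
following property. Let $\FF$ be a nonempty Polish space, let
$|S|\le\lambda$, and let $e_i:\FF\to Z$ be continuous for $i\in S$. Suppose
that $e_u=(e_i)_{i\in u}:\FF\to Z^u$ is an open map for every nonempty finite
$u\su S$. Then some $f\in\FF$ satisfies $e_i(f)\in Y$ for all $i\in S$.
\end{lemma}

\begin{proof}
Every nonempty Polish space is the image of $\NN$ under a continuous open map
\cite[7.14]{kechris}. Fix such a map $\pi:\NN\to Z$ and put $Y=\pi[H]$. Given
$\FF$, fix such a map $\sigma:\NN\to\FF$ and let
\[
C_i=\{(z,y):e_i(\sigma(z))=\pi(y)\}.
\]
These sets are closed, and (F1) holds because $\pi$ is onto. The set in (F2)
is the preimage under $e_i\circ\sigma$ of the open set $\pi([s])$. The set in
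(F3) is the preimage under $\pi^u:\NN^u\to Z^u$ of the open set
$e_u(\sigma([s]))$. So the family is flexible. Take $z$ as in $(*)_\lambda$
and let $f=\sigma(z)$.
\end{proof}

\begin{theorem}\label{banach}
Statements (1) and (2) of Theorem \ref{main} hold for $\lambda$.
\end{theorem}

\begin{proof}
For (2), apply Lemma \ref{polish} to $Z=E$ to get $Y$. The bounded Lipschitz
maps $g:E\to E$ form a Banach space with norm $\sup_x\|g(x)\|+\Lip(g)$. Let
$B$ be the closed span in it of the maps
\[
x\mapsto\max\{0,r-\|x-q\|\}\,v,
\]
where $r>0$ is rational, $q$ lies in a fixed countable dense subset of $E$,
and $v\in E$. The space $B$ is separable. For distinct $x_1,\dots,x_n\in E$
the bounded linear map $g\mapsto(g(x_1),\dots,g(x_n))$ takes $B$ onto $E^n$,
so it is open.

Given $X$ and $K$, let $\FF$ be the open ball of radius $1-1/K$ about $0$ in
$B$, and let $e_x(g)=x+g(x)$ for $x\in X$. The lemma gives $g\in\FF$ such
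that $f=\mathrm{id}+g$ maps $X$ into $Y$. Since
$\Lip(g)<1-1/K\le K-1$, the map $f$ is $K$-bi-Lipschitz. It is onto $E$ by
the contraction principle.

Every separable metric space is isometric to a subset of $C[0,1]$, by the
Banach--Mazur theorem. So the set $Y$ obtained for $E=C[0,1]$ is universal
as in (1). Its cardinality is exactly $\lambda$, since sets of size $\lambda$
inject into it.
\end{proof}

The space in (1) can be made almost ultrahomogeneous, as it is in \cite{GK}.
Indeed, a finite $K$-bi-Lipschitz map in $\U$ is $K'$-bi-Lipschitz for some
$K'<K$. Going back and forth with constant $K'$, by the almost extension
property \cite[Section 3]{KS}, extends it to a $K$-bi-Lipschitz
autohomeomorphism of $\U$. Now place $Y$ in $\U$ and close it, in $\omega$
steps, under one such extension and its inverse for each finite map and each
rational $K$.

A set $Y\su\mathbb C$ with $|Y|<2^{\aleph_0}$ is \emph{universal for entire
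functions} if every $X\su\mathbb C$ with $|X|<2^{\aleph_0}$ is mapped into
$Y$ by a nonconstant entire function. Such sets exist under CH. Schilhan and
Weinert \cite{SW} proved that they can exist with $2^{\aleph_0}=\aleph_2$,
and that their existence makes the continuum a successor cardinal. By Theorem
\ref{star} below and the next corollary, every successor value is possible.

\begin{corollary}
If $(*)_\lambda$ holds and $2^{\aleph_0}=\lambda^+$, then there is a
universal set for entire functions.
\end{corollary}

\begin{proof}
The nonconstant functions form an open subset $\FF$ of the separable
Fr\'echet space of entire functions. Evaluation at finitely many distinct
points is an open map, by Lagrange interpolation. Apply Lemma \ref{polish}.
\end{proof}

\section{Strong sets and the preparatory forcing}\label{frame}

Assume GCH and fix a regular $\theta\ge\aleph_2$. Let $\Omega$ be the ordinal
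$\theta+\theta$. We call the ordinals $j<\theta$ \emph{points} and the members
of $I=\Omega\sm\theta$ \emph{stages}.

Since $\theta^{<\theta}=\theta$, we can fix countable sets
$D(\alpha,j)\su\alpha$, for $(\alpha,j)\in I\times\theta$, such that:
\begin{enumerate}
\item[(D)] every sequence of fewer than $\theta$ countable subsets of
$\Omega$ is an initial segment of $\langle D(\alpha,j):j<\theta\rangle$ for
$\theta$ many stages $\alpha$.
\end{enumerate}

Here is how these will be used. Each point $j$ will carry a Cohen real $c_j$.
A pair $(\alpha,j)$ in a certain relation $R$ will allow stage $\alpha$ to use
$c_j$ for a requirement whose name depends only on the coordinates in
$D(\alpha,j)$. The following definition prevents these uses from depending
on one another in a circle.

\begin{definition}\label{strong}
Let $R\su I\times\theta$. A set $M\su\Omega$ is \emph{$R$-strong} if there is
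a linear order $\prec$ of $\Omega$, called a \emph{witness}, which has $M$ as
an initial segment, and:
\begin{enumerate}
\item[(a)] if $(\alpha,j)\in R\cap M^2$, then $D(\alpha,j)\su M$;
\item[(b)] if $(\alpha,j)\in R\sm M^2$, then every member of $D(\alpha,j)$
strictly precedes $\max_\prec\{\alpha,j\}$;
\item[(c)] for each point $j\notin M$ there is at most one $\alpha\prec j$
with $(\alpha,j)\in R$.
\end{enumerate}
\end{definition}

\begin{fact}\label{basic}
\begin{enumerate}
\item If $\prec$ witnesses that $M$ is $R$-strong, then every initial segment
of $\prec$ which includes $M$ is $R$-strong.
\item Suppose the pairs $(M_\xi,R_\xi)$ are directed under inclusion and each
$M_\xi$ is $R_\xi$-strong. Then $\bigcup M_\xi$ is $\bigcup R_\xi$-strong.
\end{enumerate}
\end{fact}

\begin{proof}
In (1) the same order is a witness; clause (a) for the larger segment follows
from (a) and (b) for $M$. For (2), take witnesses $\prec_\xi$ and an
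ultrafilter on the directed set which contains all cones. Put $x\prec y$ if
$x\prec_\xi y$ for almost all $\xi$. Each instance of each requirement
involves finitely many ordinals, so it passes to the limit.
\end{proof}

In the rest of this section $\kappa$ ranges over the infinite cardinals below
$\theta$. For $r\su I\times\theta$ let $r^{[\kappa]}=r\cup(I\times\kappa)$.
Call $u\su\Omega$ \emph{full} if $D(\alpha,j)\su u$ for all stages
$\alpha\in u$ and points $j\in u$. Every infinite set lies in a full set of
the same cardinality.

\begin{fact}\label{tail}
Suppose $\kappa\su u\su\Omega$ and $r\su u^2$. Let $\prec$ be a linear order of
$\Omega$ which begins with $u$ and continues with $\Omega\sm u$ in increasing
order. Then every $(\alpha,j)\in r^{[\kappa]}\sm u^2$ satisfies the conclusion
of (b), and has $j\prec\alpha$, so it plays no role in (c).

In particular, if $u$ is full, then $u$ is $r^{[\kappa]}$-strong, and every
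$r^{[\kappa]}$-strong $M\su u$ has a witness of this form.
\end{fact}

\begin{proof}
Such a pair has $j\in\kappa\su u$ and $\alpha\notin u$. So every ordinal below
$\alpha$ precedes $\alpha$, and $D(\alpha,j)\su\alpha$. For the last assertion,
order $u$ as in any witness for $M$.
\end{proof}

We now define a forcing notion $\T$. A condition is a sequence
$p=\langle r_\kappa,\MM_\kappa:\aleph_0\le\kappa<\theta\rangle$ such that:
\begin{enumerate}
\item $r_\kappa\su I\times\theta$, and $r_\kappa\su r_{\kappa'}$ for
$\kappa<\kappa'$;
\item every $M\in\MM_\kappa$ is $r_\kappa^{[\kappa]}$-strong, with
$\kappa\su M$ and $|M|=\kappa$;
\item for every regular uncountable $\nu\le\theta$, the sets
$\bigcup_{\kappa<\nu}r_\kappa$ and $\bigcup_{\kappa<\nu}\MM_\kappa$ have
cardinality less than $\nu$.
\end{enumerate}
A condition is extended by enlarging the sets $r_\kappa$ and $\MM_\kappa$. Note
that $|r_\kappa|,|\MM_\kappa|\le\kappa$ and $|\T|=\theta$. Only the layer
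$\kappa=\aleph_0$ is used later. The higher layers serve to preserve
cardinals.

\begin{lemma}[Density]\label{density}
Let $p\in\T$.
\begin{enumerate}
\item If $x\su\Omega$ and $|x|\le\kappa$, then $p$ can be extended by adding to
$\MM_\kappa$ a set which includes $x$.
\item Suppose $\alpha\in I$, $J\su\kappa^+$, $|J|=\kappa^+$, and
$D(\alpha,j)=b$ for all $j\in J$. Then some extension of $p$ has
$(\alpha,j)\in r_{\aleph_0}$ for some $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a full $M\supseteq x\cup\kappa$ of size $\kappa$ with
$r_\kappa\su M^2$, and use Fact \ref{tail}.

For (2), take a full $u\supseteq\kappa\cup b\cup\{\alpha\}$ of size $\kappa$
which includes all members of $\bigcup_{\kappa'\le\kappa}\MM_{\kappa'}$ and has
$r_\kappa\su u^2$. Pick $j\in J\sm u$ and add $(\alpha,j)$ to every
$r_{\kappa'}$. If $\kappa'>\kappa$, then $j<\kappa'$, so
$r_{\kappa'}^{[\kappa']}$ does not change. If $\kappa'\le\kappa$ and
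$M\in\MM_{\kappa'}$, use a witness for $M$ which begins with $u$, as in Fact
\ref{tail}. The new pair satisfies (b) because $b\su u$ and $j\notin u$.
Clause (c) holds because it is the only pair with second coordinate $j$.
\end{proof}

\begin{lemma}\label{factor}
$\T$ is $\sigma$-closed. For every regular uncountable $\mu<\theta$, it is
equivalent to a forcing which adds no $\mu$-sequences of ground model
elements, followed by a $\mu^+$-cc forcing of size at most $\theta$.
\end{lemma}

\begin{proof}
Let $\mu<\theta$ be regular, and let $\T^\mu$ consist of the restrictions of
conditions to the layers $\kappa\ge\mu$. By Fact \ref{basic}(2), the
coordinatewise union of a chain of length $\le\mu$ in $\T^\mu$ belongs to
$\T^\mu$. The case $\mu=\aleph_0$ gives the first assertion.

Let $\mu$ be uncountable. The upper part of a condition can be extended while
the layers below $\mu$ are kept fixed, so restriction is a projection from
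$\T$ onto $\T^\mu$. Let $G^\mu\su\T^\mu$ be generic and work in $V[G^\mu]$,
where $\mu^{<\mu}=\mu$. The quotient consists of the conditions whose upper
part lies in $G^\mu$. We show that it is $\mu^+$-cc. Put
\[
R^*=(I\times\mu)\cup\bigcup\{r^s_\mu:s\in G^\mu\}.
\]
By Lemma \ref{density}(1) and Fact \ref{basic}(2), every subset of $\Omega$ of
size $\mu$ lies in an $R^*$-strong set of size $\mu$.

Let $p_\xi$, $\xi<\mu^+$, belong to the quotient. Choose full sets $u_\xi$ of
size $<\mu$ such that, for all $\kappa<\mu$, we have
$r^{p_\xi}_\kappa\su u_\xi^2$ and $\bigcup\MM^{p_\xi}_\kappa\su u_\xi$. After
thinning out, the $u_\xi$ form a $\Delta$-system with root $u$. The sequence
$\langle r_\kappa^{p_\xi}\cap u^2:\kappa<\mu\rangle$ is determined by the first
layer, if any, in which each pair from $u^2$ appears. There are at most $\mu$
possibilities, so we may assume that it does not depend on $\xi$.

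Fix an $R^*$-strong $N\supseteq u\cup\mu$ of size $\mu$. All but $\mu$ many
$\xi$ satisfy $u_\xi\cap N=u$. Take two of them, say $0$ and $1$. Below $\mu$
form the coordinatewise union of $p_0$ and $p_1$. From $\mu$ on, take a common
extension in $G^\mu$ of their upper parts. To see that the result is a
condition, only strongness below $\mu$ has to be checked.

By symmetry, consider $M\in\MM^{p_0}_\kappa$ with $\kappa<\mu$, and let
$r=r^{p_0}_\kappa\cup r^{p_1}_\kappa$. Note that $\kappa\su u_0\cap N=u$ and
$r^{[\kappa]}\su R^*$. Order $\Omega$ in three consecutive blocks:
\begin{itemize}
\item $u_0$, ordered as in a witness for $M$ in $p_0$;
\item $u_1\sm u$, ordered as in a witness for $N$;
\item the remaining ordinals, in increasing order.
\end{itemize}
This order belongs to $V$, since the first two blocks have size $<\mu$. Fact
\ref{tail}, applied to $u_0\cup u_1$, takes care of the pairs outside
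$(u_0\cup u_1)^2$. As $\kappa\su u$, every other pair of $r^{[\kappa]}$ lies
in $u_0^2$ or in $u_1^2\sm u^2$.

The pairs in $u_0^2$ belong to $(r_\kappa^{p_0})^{[\kappa]}$, because the two
conditions agree on the root. Since $u_0$ is full, this gives (a), (b) for
these pairs, and (c) for the points of $u_0\sm M$.

A pair $(\alpha,j)$ in $u_1^2\sm u^2$ belongs to $R^*\sm N^2$, and
$D(\alpha,j)\su u_1$. On $u_1$, both our order and the witness for $N$ have
$u=u_1\cap N$ as an initial segment, and they agree on $u_1\sm u$. So (b) for
these pairs, and (c) for the points of $u_1\sm u$, follow from the same
clauses for $N$. Thus $M$ is $r^{[\kappa]}$-strong, and $p_0,p_1$ are
compatible in the quotient.
\end{proof}

\begin{theorem}\label{prep}
Let $G\su\T$ be generic, $V_1=V[G]$ and $R=\bigcup_{p\in G}r^p_{\aleph_0}$.
Then $V_1$ has the same cofinalities as $V$, and the following hold in $V_1$.
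\begin{enumerate}
\item $\theta^{<\theta}=\theta$, and every infinite set of ground model
elements lies in a ground model set of the same cardinality.
\item The countable $R$-strong sets form a club in $[\Omega]^{\le\aleph_0}$.
\item Let $\aleph_1\le\lambda<\theta$ be a cardinal and let $b_i\su\Omega$ be
countable for $i<\lambda$. For $\theta$ many stages $\alpha$ there is an
injection $g:\lambda\to\lambda$ such that $(\alpha,g(i))\in R$ and
$D(\alpha,g(i))=b_i$ for all $i<\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be regular in $V$. Every function from $\mu$ to $V$ in $V_1$ has its
range inside a set of $V$ of size $\mu$ in $V$. For $\mu<\theta$ this follows
from Lemma \ref{factor}, and for $\mu\ge\theta$ from $|\T|=\theta$. Hence
cofinalities are preserved, and covering holds for sets of regular size.

Split a set of singular size $\lambda$ into $\cf\lambda$ pieces of regular
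size, and cover each piece. Cover the collection of these covers by a ground
model set of size $\cf\lambda$. The union of its members of size
$\le\lambda$ is the required cover.

For regular $\mu<\theta$, Lemma \ref{factor} and a count of names give
$\theta^\mu=\theta$. For singular $\lambda<\theta$ it follows that
$\theta^\lambda\le\theta^{\cf\lambda}=\theta$. This proves (1).

Part (2) follows from $\sigma$-closure, Lemma \ref{density}(1) and Fact
\ref{basic}(2), as strongness persists when pairs are removed from the
relation.

For (3), each $b_i$ is in $V$. By (1) there is a sequence
$\langle b'_\xi:\xi<\lambda\rangle\in V$ of countable subsets of $\Omega$ in
which every $b_i$ appears. Choose in $V$ a function $h$ on $\lambda$, with
values among the $b'_\xi$, such that whenever $\xi<\kappa^+\le\lambda$, the
value $b'_\xi$ is taken $\kappa^+$ times on $[\kappa,\kappa^+)$. By (D), there
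are $\theta$ many $\alpha$ with $D(\alpha,j)=h(j)$ for all $j<\lambda$. Fix one
of them. By Lemma \ref{density}(2), applied to final segments, the set
\[
\{j<\lambda:(\alpha,j)\in R\text{ and }D(\alpha,j)=b'_\xi\}
\]
is unbounded in $\kappa^+$ whenever $\xi<\kappa^+\le\lambda$. So it has
cardinality $\lambda$, and $g$ can be chosen by recursion.
\end{proof}

\section{Consistency of $(*)_\lambda$ for all uncountable
$\lambda<2^{\aleph_0}$}\label{iteration}

\subsection{A single step}
Let $\langle C_j:j\in S\rangle$ be flexible and let $c_j\in\NN$ for $j\in S$.
The forcing $Q(S)$ consists of the pairs $q=(s,a)$, where
$s\in\omega^{<\omega}$ and $a$ is a finite partial function from $S$ to
$\omega^{<\omega}$, for which the closed set
\[
B_q=\{z\in[s]:a(j)\conc c_j\in C_j(z)\text{ for all }j\in\dom a\}
\]
is nonempty. A condition is extended by extending $s$ and $a$.

Being a condition is a $\Sigma^1_1$ property, so it is absolute. Two conditions
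are compatible exactly when their coordinatewise union is a condition. Hence
compatibility in $Q(S')$, for $S'\su S$, agrees with compatibility in $Q(S)$.

For $k\in S\sm\dom a$ put
\[
O_{q,k}=\bigcup_{z\in B_q}C_k(z).
\]
This set is nonempty by (F1). It is open, being a section of the set in (F3)
for $u=\dom a\cup\{k\}$. Moreover, $(s,a\cup\{(k,t)\})$ is a condition if and
only if $t\conc c_k\in O_{q,k}$.

\begin{lemma}\label{generic}
$Q(S)$ adds $z\in\NN$ such that for every $j\in S$ there is
$t\in\omega^{<\omega}$ with $t\conc c_j\in C_j(z)$.
\end{lemma}

\begin{proof}
Any $k\in S$ can be added to $\dom a$, by choosing $t$ with
$[t]\su O_{q,k}$. The sequence $s$ can be lengthened along any member of
$B_q$. Let $z$ be the union of the first coordinates in the generic filter. If
$q$ is in the filter, then every neighborhood of $z$ meets $B_q$, so
$z\in B_q$.
\end{proof}

\begin{lemma}\label{onestep}
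Suppose the universe is a forcing extension of $W$. Let $k\notin S$, and
suppose that $W$ contains the flexible family
$\langle C_j:j\in S\cup\{k\}\rangle$ and the sequence
$\langle c_j:j\in S\rangle$. If $c_k$ is Cohen over $W$, then every predense
subset of $Q(S)$ which belongs to $W$ is predense in $Q(S\cup\{k\})$.
\end{lemma}

\begin{proof}
It suffices to treat a dense open $A\su Q(S)$ in $W$ and a condition of the
form $(s,a\cup\{(k,t)\})$, where $q_0=(s,a)\in Q(S)$. The real $y=t\conc c_k$
is Cohen over $W$ and lies in $O_{q_0,k}$. Fix $t_0\su y$ with
$[t_0]\su O_{q_0,k}$. The set
\[
L=\{t'\in\omega^{<\omega}:[t']\su O_{q,k}
\text{ for some $q\in A$ extending }q_0\}
\]
belongs to $W$, because the statement $[t']\su O_{q,k}$ is $\Pi^1_2$.

We check that $L$ is dense among the extensions of $t_0$. Given
$t_1\supseteq t_0$, there is $z\in B_{q_0}$ with
$C_k(z)\cap[t_1]\ne\emptyset$. By (F2) there is $s'$ with $s\su s'\su z$ such
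that $C_k(z')$ meets $[t_1]$ for all $z'\in[s']$. Now $(s',a)$ is a condition;
extend it to $q\in A$. The open set $O_{q,k}$ meets $[t_1]$, so $t_1$ has an
extension in $L$.

It follows that $y\in O_{q,k}$ for some $q\in A$ extending $q_0$. Adding
$(k,t)$ to the second coordinate of $q$ gives a common extension of $q$ and
the given condition.
\end{proof}

\subsection{The iteration}
Work in $V_1$, with $R$ as in Theorem \ref{prep}.

A \emph{precondition} is a finite function $p$ with $\dom p\su\Omega$ of the
following form. At a point $j$, we have $p(j)\in\omega^{<\omega}$. At a stage
$\alpha$, we have $p(\alpha)=(s,a)$, with $s\in\omega^{<\omega}$ and $a$ a
finite partial function from $\theta$ to $\omega^{<\omega}$. The
\emph{support} of $p$ is the union of $\dom p$ and all these sets $\dom a$.

A \emph{code} is a countable set $\tau$ of pairs $(p,O)$, where $p$ is a
precondition and $O$ is a basic rectangle. Its support is the union of the
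supports of these $p$. It names the complement of the union of those $O$ which
are paired with a member of the generic filter. A \emph{task} is a sequence
$\langle\tau_i:i<\lambda\rangle$ of codes, where
$\aleph_1\le\lambda<\theta$ is a cardinal.

There are $\theta$ tasks. By Theorem \ref{prep}(3) and a recursion of length
$\theta$, we assign to each task a stage $\alpha$ and an injection
$g:\lambda\to\lambda$, so that distinct tasks get distinct stages,
$(\alpha,g(i))\in R$, and $D(\alpha,g(i))$ is the support of $\tau_i$.

We define sets $P_\alpha$ of preconditions with domain included in $\alpha$,
for $\theta\le\alpha\le\Omega$, ordered by coordinatewise extension.
\begin{enumerate}
\item $P_\theta$ consists of all preconditions with domain included in
$\theta$. It adds Cohen reals $c_j\in\NN$ for $j<\theta$.
\item At limits above $\theta$ take unions.
\item Let $\alpha$ be a stage. Suppose it is assigned to a task whose
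preconditions all lie in $P_\alpha$, and $P_\alpha$ forces that the task names
a flexible family. Then put $S_\alpha=\ran g$, and let $C_{\alpha,g(i)}$ be the
closed set named by $\tau_i$. Otherwise put $S_\alpha=\emptyset$. Let
$\dot Q_\alpha$ name the forcing $Q(S_\alpha)$ defined from the sets
$C_{\alpha,j}$ and the reals $c_j$, and let
\[
P_{\alpha+1}=P_\alpha\cup
\{p\cup\{(\alpha,q)\}:p\in P_\alpha,\ p\Vdash\check q\in\dot Q_\alpha\}.
\]
\end{enumerate}
The conditions of $Q_\alpha$ are finite objects of $V_1$, so this is a dense
part of the usual finite support iteration.

For $M\su\Omega$ let $P_\alpha[M]$ be the set of $p\in P_\alpha$ whose support
is included in $M$. Given a generic $G_\alpha\su P_\alpha$, write
$W_\alpha(M)=V_1[G_\alpha\cap P_\alpha[M]]$.

\begin{lemma}\label{complete}
If $M\in V_1$ is $R$-strong and $\theta\le\alpha\le\Omega$, then
$P_\alpha[M]\lessdot P_\alpha$.
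\end{lemma}

\begin{proof}
The idea is to list, in the order of a witness, the points outside $M$ which a
condition uses at a stage of $M$. Each of the corresponding reals turns out to
be Cohen over everything that precedes it, so Lemma \ref{onestep} applies
repeatedly.

We argue by induction on $\alpha$, for all $M$ at once. The case
$\alpha=\theta$ is clear.

Let $\alpha>\theta$ be a limit. Two members of $P_\alpha[M]$ lie in some
earlier $P_\beta[M]$, so compatibility is computed correctly. Let
$p\in P_\beta$, $\theta\le\beta<\alpha$, and let $p_0\in P_\beta[M]$ be a
reduction of $p$. If $q\in P_\alpha[M]$ extends $p_0$, then $q\rest\beta$ and
$p$ have a common extension $p'\in P_\beta$. Then
$p'\cup q\rest[\beta,\alpha)$ extends both $p$ and $q$. So $p_0$ is also a
reduction of $p$ to $P_\alpha[M]$.

Now assume the lemma up to and including $\alpha$; we prove it for $\alpha+1$.
First observe:
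\begin{enumerate}
\item[$(\dagger)$] If $N$ is $R$-strong and $\beta\in N$ is a stage with
$\beta\le\alpha$, then the forcing $Q(S_\beta\cap N)$ is given by a
$P_\beta[N]$-name.
\end{enumerate}
Indeed, for $j\in S_\beta\cap N$ the code of $C_{\beta,j}$ has support
$D(\beta,j)\su N$ by (a), and being a condition is absolute.

\begin{claim}\label{fresh}
Let $j\notin N$ be a point such that $N$ and $N\cup\{j\}$ are $R$-strong.
Suppose that $(\beta,j)\notin R$ for all stages $\beta\in N\cap\alpha$. Then
$c_j$ is Cohen over $W_\alpha(N)$.
\end{claim}

\begin{proof}
We show by induction on $\beta\in[\theta,\alpha]$ that $P_\beta[N\cup\{j\}]$ is
the product of $P_\beta[N]$ with the Cohen forcing at coordinate $j$. Only the
step from $\beta$ to $\beta+1$ with $\beta\in N\cap\alpha$ needs an argument.

Here $j\notin S_\beta$, so in both posets the entry $q$ at $\beta$ mentions
only points of $N$. By $(\dagger)$, whether $q\in Q_\beta$ depends only on the
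generic filter on $P_\beta[N]$. The poset $P_\beta[N\cup\{j\}]$ is complete in
$P_\beta$, and is a product by induction. So one of its members forces
$q\in\dot Q_\beta$ if and only if its component in $P_\beta[N]$ does. This
gives the product decomposition at $\beta+1$.

The claim follows, since $P_\alpha[N\cup\{j\}]\lessdot P_\alpha$.
\end{proof}

If $\alpha\notin M$, then
$P_{\alpha+1}[M]=P_\alpha[M]\lessdot P_\alpha\lessdot P_{\alpha+1}$. So let
$\alpha\in M$. By $(\dagger)$, $P_{\alpha+1}[M]$ is dense in
$P_\alpha[M]*\dot Q(S_\alpha\cap M)$. By the fact quoted in Section
\ref{prelim}, it remains to show in $V_1[G_\alpha]$ that every predense
$A\su Q(S_\alpha\cap M)$ from $W_\alpha(M)$ is predense in $Q(S_\alpha)$.

Fix $(s,a)\in Q(S_\alpha)$ and a witness $\prec$ for $M$ in $V_1$. List
$\dom a\sm M$ as $j_1\prec\dots\prec j_n$, and put
\[
N_l=\{x\in\Omega:x\prec j_l\},\qquad
S^l=(S_\alpha\cap M)\cup\{j_1,\dots,j_l\},\qquad S^0=S_\alpha\cap M.
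\]
By Fact \ref{basic}(1), both $N_l$ and $N_l\cup\{j_l\}$ are $R$-strong. We have
$(\alpha,j_l)\in R$, and $\alpha\prec j_l$ because $\alpha\in M$. By (c), no
other stage $\beta\in N_l$ has $(\beta,j_l)\in R$. Claim \ref{fresh} now shows
that $c_{j_l}$ is Cohen over $W_\alpha(N_l)$.

By (a) and (b), $D(\alpha,j)\su N_l$ for all $j\in S^l$. Hence $W_\alpha(N_l)$
contains $\langle C_{\alpha,j}:j\in S^l\rangle$. It also contains
$\langle c_j:j\in S^{l-1}\rangle$ and $A$. So by Lemma \ref{onestep}, if $A$ is
predense in $Q(S^{l-1})$, then it is predense in $Q(S^l)$. After $n$ steps we
find that $A$ is predense in $Q(S^n)$, which contains $(s,a)$.
\end{proof}

\begin{lemma}\label{ccc}
$P_\Omega$ satisfies the ccc.
\end{lemma}

\begin{proof}
Let $A$ be a maximal antichain. The set $P_\Omega[M]$ is countable when $M$ is.
By Theorem \ref{prep}(2) and closing off, there is a countable $R$-strong $M$
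such that every member of $P_\Omega[M]$ is compatible with a member of
$A\cap P_\Omega[M]$. By Lemma \ref{complete}, $A\cap P_\Omega[M]$ is a maximal
antichain of $P_\Omega$. So it equals $A$.
\end{proof}

\begin{theorem}\label{star}
The forcing $\T*\dot P_\Omega$ preserves cofinalities. It forces that
$2^{\aleph_0}=\theta$ and that $(*)_\lambda$ holds for all cardinals
$\aleph_1\le\lambda<\theta$.
\end{theorem}

\begin{proof}
Cofinalities are preserved by Theorem \ref{prep} and Lemma \ref{ccc}. The ccc
forcing $P_\Omega$ has size $\theta=\theta^{\aleph_0}$ and adds $\theta$ Cohen
reals, so $2^{\aleph_0}=\theta$. Given $\lambda$, let
\[
H=\{t\conc c_j:t\in\omega^{<\omega},\ j<\lambda\}.
\]

Consider a flexible family of length $\lambda$ in the extension. It has a
$P_\Omega$-name which every condition forces to be flexible: use the constant
family $\NN\times\NN$ wherever a given name fails. By the ccc we may take this
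name to be a task whose preconditions lie in $P_\Omega$.

Let $\alpha$ and $g$ be assigned to this task. The supports $D(\alpha,g(i))$
are included in $\alpha$, so these preconditions lie in $P_\alpha$. By
absoluteness, $P_\alpha$ forces that the family is flexible. Thus
$S_\alpha=\ran g\su\lambda$, and the real $z$ of Lemma \ref{generic}, added at
stage $\alpha$, is as required.
\end{proof}

Together with Theorem \ref{banach}, this proves parts (1) and (2) of Theorem
\ref{main}. We show next that in the same model separability is needed in
every uncountable cardinal below the continuum.

\section{Non-separable spaces in the same model}\label{nonsep}

Let $\kappa$ be regular and uncountable, and let
$S=\{\delta<\kappa:\cf\delta=\aleph_0\}$. A \emph{club guessing sequence} on
$\kappa$ consists of strictly increasing cofinal maps
$\eta_\delta:\omega\to\delta$, for $\delta\in S$, such that every club of
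$\kappa$ includes $\ran\eta_\delta$ for some $\delta$. Shelah \cite{CA} proved
that one exists whenever $\kappa\ge\aleph_2$. For $\kappa=\aleph_1$ existence
follows from $\diamondsuit$.

We need the argument of \cite[Section 6]{KS} in a form which allows the
embedded space to be cut into pieces.

\begin{lemma}\label{pieces}
Suppose $\kappa<2^{\aleph_0}$ carries a club guessing sequence. Let
$\mathcal Y$ be a family of fewer than $2^{\aleph_0}$ metric spaces of
cardinality $\le\kappa$. Then there is an ultrametric space of cardinality
$\kappa$ which is not a union of fewer than $\kappa$ subspaces, each
bi-Lipschitz embeddable in a member of $\mathcal Y$.
\end{lemma}

\begin{proof}
For an infinite $A=\{a_0<a_1<\cdots\}\su\omega$ define an ultrametric on $S$ by
$d_A(\delta,\varepsilon)=2^{-a_n^2}$, where $n$ is least with
$\eta_\delta(n)\ne\eta_\varepsilon(n)$. Call $T\su S$ \emph{large} if every
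club includes $\ran\eta_\delta$ for some $\delta\in T$. When $S$ is a union of
fewer than $\kappa$ sets, one of them is large. So it suffices to find $A$ such
that no large subspace of $(S,d_A)$ embeds in a member of $\mathcal Y$.

Write each $Y\in\mathcal Y$ as a continuous increasing union of sets
$Y_\gamma$, $\gamma<\kappa$, of size $<\kappa$. Suppose $T$ is large and
$f:(T,d_A)\to Y$ is $K$-bi-Lipschitz. There is a club of $\gamma<\kappa$ such
that:
\begin{enumerate}
\item $f[T\cap\gamma]\su Y_\gamma$;
\item every ball with rational radius and center in $Y_\gamma$ which meets
$f[T]$ also meets $f[T\cap\gamma]$;
\item every finite sequence from $\gamma$ which is an initial segment of some
$\eta_\varepsilon$ with $\varepsilon\in T$ is an initial segment of one with
$\varepsilon\in T\cap\gamma$.
\end{enumerate}
Choose $\delta\in T$ with $\ran\eta_\delta$ inside this club, and let
$\gamma=\eta_\delta(n)$. By (3), and since $\eta_\varepsilon(n)<\gamma$ for
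$\varepsilon<\gamma$, we have $d_A(\delta,T\cap\gamma)=2^{-a_n^2}$. If
$d(f(\delta),Y_\gamma)<q$ with $q$ rational, then (2) gives a point of
$f[T\cap\gamma]$ within $2q$ of $f(\delta)$. With (1), this yields
\[
(2K)^{-1}2^{-a_n^2}\le d\bigl(f(\delta),Y_{\eta_\delta(n)}\bigr)
\le K2^{-a_n^2}\qquad(n<\omega).
\]

If $A$ and $A'$ lead to the same triple $(Y,f(\delta),\delta)$, then
$|a_n^2-(a'_n)^2|$ is bounded, so $a_n=a'_n$ for all large $n$. Thus each
triple arises from only countably many sets $A$. There are fewer than
$2^{\aleph_0}$ triples, so some $A$ leads to none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By first adding a Cohen subset of $\omega_1$, which preserves GCH and
cofinalities, we may assume that $\diamondsuit$ holds in $V$. Force with
$\T*\dot P_\Omega$. By Theorems \ref{banach} and \ref{star}, only (3) remains.

Since $\T$ is $\sigma$-closed, $\diamondsuit$ holds in $V_1$. Every club of
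$\omega_1$ in the ccc extension includes a club from $V_1$. So both $\aleph_1$
and $\aleph_2$ carry club guessing sequences in the final model. The covering
property in Theorem \ref{prep}(1) also passes to that model, by the ccc.

Given $\lambda$, choose $\kappa\le\lambda$ and
$\mathcal P\su[\lambda]^{\le\kappa}$ as follows.
\begin{itemize}
\item If $\lambda=\aleph_1$, let $\kappa=\aleph_1$ and
$\mathcal P=\{\lambda\}$.
\item If $\cf\lambda>\aleph_1$, let $\kappa=\aleph_1$ and
$\mathcal P=[\lambda]^{\le\aleph_1}\cap V$.
\item If $\lambda$ is singular and $\cf\lambda\le\aleph_1$, let
$\kappa=\aleph_2$ and let $\mathcal P$ consist of the bounded members of
$[\lambda]^{\le\aleph_2}\cap V$.
\end{itemize}
In each case $|\mathcal P|\le\lambda$, by GCH in $V$. By covering, every subset
of $\lambda$ of size $\kappa$ lies in the union of fewer than $\kappa$ members
of $\mathcal P$.

Given fewer than $\theta$ metrics on $\lambda$, let $\mathcal Y$ consist of
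their restrictions to the members of $\mathcal P$. Then $|\mathcal Y|<\theta$.
Let $X$ be the space given by Lemma \ref{pieces}. A bi-Lipschitz embedding of
$X$ into one of the given spaces would split $X$ into fewer than $\kappa$
pieces, each embeddable in a member of $\mathcal Y$. So there is no such
embedding.
\end{proof}

At $\aleph_1$ this proof uses club guessing, which is not available there in
ZFC. We leave the following open.

\begin{problem}
Is it consistent with the failure of CH that there is an almost-isometry
universal space among all metric spaces of cardinality $\aleph_1$?
\end{problem}

\end{document}
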